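\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{desccor}{Descent to Quotients}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

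\begin{document}

\title[Globally $F$-regular type in complexity two]{Varieties of Globally $F$-regular Type and Complexity Two Are of Fano Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal complex projective variety with an action of a connected reductive group, such that a Borel subgroup has an orbit of codimension at most two. We prove that $X$ is of Fano type if it is of dense globally $F$-regular type, and that $X$ is of Calabi--Yau type if it is of dense globally $F$-split type. This answers the question of Schwede and Smith, and its Calabi--Yau analogue, for these varieties in every dimension. We assume neither that $X$ is $\bQ$-Gorenstein nor that it is a Mori dream space.

The main step holds in any complexity. We show that Frobenius splittings descend to quotients by reductive groups modulo almost all primes, although the Reynolds operator itself need not survive modulo any prime. In particular, globally $F$-regular type and globally $F$-split type pass to projective GIT quotients.
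\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over $\bC$ with a Borel subgroup $B$, and let $X$ be a normal projective $G$-variety. The \emph{complexity} of $X$ is the codimension of a general $B$-orbit, that is,
\[
c(X):=\operatorname{trdeg}_{\bC}\bC(X)^B .
\]
Thus the spherical varieties are those of complexity zero.

Schwede and Smith \cite{SS} proved that a variety of Fano type has globally $F$-regular reductions modulo almost all primes, and asked whether the converse holds. It is likewise conjectured that a variety with a dense set of Frobenius split reductions is of Calabi--Yau type (cf.\ \cite{GOST,GT}). A splitting does give a suitable boundary on each reduction. The difficulty is that this boundary depends on the prime and need not lift to characteristic zero. We prove both statements in complexity at most two.

\begin{mainthm}[Theorem \ref{main}]
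Assume that $c(X)\le 2$. If $X$ is of dense globally $F$-regular type, then it is of Fano type. If $X$ is of dense globally $F$-split type, then it is of Calabi--Yau type.
\end{mainthm}

The boundary on $X$ is constructed from vector fields of $B$ and a boundary on the quotient pair $(S,\Delta)$ of Section \ref{sec:statement}. The passage from $X$ to this pair rests on a descent theorem, which also gives the following result with no restriction on the complexity.

\begin{desccor}[Corollary \ref{git}]
Let $Y$ be a GIT quotient of $X$ with respect to an ample linearized line bundle. If $X$ is of (dense) globally $F$-regular type, or of (dense) globally $F$-split type, then so is $Y$.
\end{desccor}

We do not settle the two conjectures for arbitrary varieties. Complexity three already includes all threefolds, by taking $G$ trivial.

For surfaces, the $F$-regular statement is due to Okawa \cite{Oka}, Hwang--Park \cite{HP} and Gongyo--Takagi \cite{GT}. The $F$-split statement for surfaces is proved in \cite{GT}, and we use it. Gongyo, Okawa, Sannai and Takagi \cite{GOST} treated $\bQ$-factorial Mori dream spaces, and Cascini, Kawakami and Takagi \cite{CKT} treated smooth threefolds of globally $F$-regular type with nef anticanonical divisor. Recently, Ajit and Apsley \cite{AA} characterized Fano type by a uniform positivity condition on $F$-signatures. Our hypotheses contain no such uniformity.

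Projective spherical varieties are always of Fano type (cf.\ \cite{AB}), and unirational varieties of complexity one have finitely generated Cox rings, by work of Knop \cite{Kn2}. Finite generation fails in complexity two, for example for some projectivized toric vector bundles of rank three \cite{GHPS}. So \cite{GOST} does not apply there.

When $G$ is a torus, a splitting descends to the quotient by taking its component of weight zero. This was worked out by Achinger, Ilten and S\"u\ss{} \cite{AIS}. A nonabelian connected reductive group is not linearly reductive in positive characteristic, and even classical rings of invariants can fail to be direct summands for every prime \cite{HJPS}. The closest descent results that we know are Hashimoto's, for polynomial rings with a good filtration \cite{Has}, and Yamaguchi's, for dense $F$-pure type under a $\bQ$-Gorenstein hypothesis \cite{Yam}. In characteristic zero, klt type descends by \cite{BGLM,Zhu}.

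Our proof has three steps. In Section \ref{sec:descent}, we use that the relevant Frobenius direct images have Castelnuovo--Mumford regularity bounded independently of the prime and of the iterate. A splitting of the quotient can therefore be built from the Reynolds operator in just two fixed degrees, and this much of the operator does reduce modulo almost all primes. The use of degree bounds is in the spirit of Lyubeznik and Smith \cite{LS}. In Section \ref{sec:surface}, we produce a boundary on the quotient in characteristic zero. This is the only step that needs $c(X)\le2$. In Section \ref{sec:ascent}, we lift this boundary to $X$.

\section{Preliminaries and definitions}\label{sec:prelim}

All varieties are irreducible. For a Weil divisor $D$ on a normal variety $X$, we regard $H^0(X,D)$ as a space of rational functions. Let $\pi:X\dashrightarrow Y$ be a dominant rational map of normal projective varieties. It is defined outside a subset of codimension two, so a Cartier divisor $H$ on $Y$ has a pull-back $\pi^*H$, which is a Weil divisor on $X$.

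If $\Xi$ is a $\bQ$-divisor with $K_X+\Xi$ $\bQ$-Cartier, and $Q$ is a prime divisor over $X$, then $A(Q;X,\Xi)$ denotes the log discrepancy. For $\Xi\ge0$, the pair $(X,\Xi)$ is \emph{klt} (resp.\ \emph{lc}) if all log discrepancies are positive (resp.\ nonnegative).

\begin{definition}
A normal projective variety $X$ is of \emph{Fano type} if there is a $\bQ$-divisor $\Xi\ge0$ such that $(X,\Xi)$ is klt and $-(K_X+\Xi)$ is ample. It is of \emph{Calabi--Yau type} if there is a $\bQ$-divisor $\Xi\geq 0$ such that $(X,\Xi)$ is lc and $K_X+\Xi\sim_{\bQ}0$.
\end{definition}

Now let $Y$ be a normal variety over an algebraically closed field $k$ of characteristic $p>0$, let $F$ be the absolute Frobenius morphism, and let $q=p^e$ with $e\ge1$. An additive map $\psi:k(Y)\to k(Y)$ is \emph{$q^{-1}$-linear} if $\psi(g^qf)=g\psi(f)$ for all $f,g$.

\begin{definition}
The variety $Y$ is \emph{$e$-split along} an effective divisor $D$ if $\cO_Y\to F^e_*\cO_Y(D)$ splits. It is \emph{globally $F$-split} if this holds for $D=0$ and some $e$. It is \emph{globally $F$-regular} if for every $D\ge0$ this holds for some $e$.
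\end{definition}

Such a splitting is a $q^{-1}$-linear map $\phi$ with $\phi(1)=1$. Checking at the generic points of prime divisors, we see that
\begin{equation}\label{twist}
\phi\big(H^0(Y,qL+D)\big)\subset H^0(Y,L)\quad\text{for every Weil divisor }L.
\end{equation}

\begin{lemma}\label{criterion}
{\rm(a)} If $Y$ is $e$-split along $D$, and $Y\setminus\Supp D$ is smooth and affine, then $Y$ is globally $F$-regular.

{\rm(b)} A product of two globally $F$-regular (resp.\ globally $F$-split) projective varieties is globally $F$-regular (resp.\ globally $F$-split).
\end{lemma}

\begin{proof}
Part (a) is a case of \cite[Theorem 3.9]{SS}. For (b), take the external product of two splittings. In the $F$-regular case, take them along ample divisors containing the singular loci, and apply (a). We may use the same $e$ on both factors, since composing with a splitting of Frobenius increases $e$.
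\end{proof}

By duality for Frobenius, a nonzero $q^{-1}$-linear map $\psi$ is a rational section of $\omega_Y^{1-q}$. This identification is the same on all birational models. If $Z$ is a prime divisor on a normal model, with local ring $\cO_Z$ and uniformizer $t$, then
\begin{equation}\label{order}
\ord_Z\psi\ge a\quad\Longleftrightarrow\quad \psi(t^{-a}\cO_Z)\subset\cO_Z .
\end{equation}
Set $\Theta_\psi:=\frac1{q-1}\dv(\psi)$, so that $K_Y+\Theta_\psi\sim_{\bQ}0$. The next lemma is the argument of Hara and Watanabe \cite{HW}, in the form presented in \cite[\S5]{KS}.

\begin{lemma}\label{hw}
If $\psi(1)=1$, then $A(Z;Y,\Theta_\psi)\ge0$ for every prime divisor $Z$ over $Y$.
\end{lemma}

\begin{proof}
We have $\psi(t^{-q})=t^{-1}\notin\cO_Z$. By \eqref{order}, $\ord_Z\psi\le q-1$. The log discrepancy is $1-\ord_Z\psi/(q-1)$.
\end{proof}

Any finite collection of complex varieties, maps, divisors and sections is defined over a finitely generated subring $\Lambda\subset\bC$. For a closed point $s\in\Spec\Lambda$, a subscript $s$ denotes the geometric fibre. A statement holds for \emph{almost all} $s$ if it holds for the closed points of a dense open subset. For almost all $s$, the given normal varieties stay normal, the given prime divisors stay prime and distinct, and intersection numbers are unchanged. Also, for any finite list of Weil divisors on normal projective varieties, taking global sections commutes with passing to the fibre at almost all $s$.

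\begin{definition}
A normal complex projective variety $X$ is of \emph{globally $F$-regular type} if $X_s$ is globally $F$-regular for almost all $s$. It is of \emph{dense globally $F$-regular type} if this holds for a Zariski dense set of closed points $s$. The $F$-split notions are defined in the same way.
\end{definition}

These notions do not depend on $\Lambda$, which we enlarge as needed. Finally, we record the results on surfaces that we use.

\begin{theorem}\label{known}
Let $S$ be a smooth complex projective surface and let $(S,\Gamma)$ be an lc pair with $\Gamma$ a $\bQ$-divisor.
\begin{itemize}
\item[{\rm(a)}] If $S$ is of dense globally $F$-split type, then it is of Calabi--Yau type \cite{GT}.
\item[{\rm(b)}] If $-(K_S+\Gamma)$ is nef and big, then it is semiample {\rm(}\cite[Proposition 2.5]{Sho}; see also \cite[\S11.1]{Pro}{\rm)}.
\item[{\rm(c)}] If $K_S+\Gamma\equiv0$, then $K_S+\Gamma\sim_{\bQ}0$ {\rm(}log abundance; see \cite{Fuj}{\rm)}.
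\end{itemize}
\end{theorem}

We also use the following standard form of the negativity lemma, valid on a smooth projective surface in any characteristic.

\begin{lemma}\label{neg}
Let $C_1,\dots,C_l$ be irreducible curves with negative definite intersection matrix. If a $\bQ$-divisor $D$ is effective outside $\bigcup C_i$, and $D\cdot C_i\le0$ for all $i$, then $D$ is effective.
\end{lemma}

\begin{proof}
Write $D=D_+-D_-$ with $D_\pm$ effective and without common components. Then $D_-$ is supported on $\bigcup C_i$, and $0\ge D\cdot D_-\ge -D_-^2$. Hence $D_-=0$.
\end{proof}

\section{Statement of the main result and its consequences}\label{sec:statement}

\subsection*{Notation}
Let $G$, $B$ and $X$ be as in the introduction, and put $c=c(X)$. Let $Q$ be a prime divisor over $X$. The restriction of $\ord_Q$ to $\bC(X)^B$ is either trivial, or of the form $\mu_Q\ord_{Z_Q}$, where $\mu_Q$ is a positive integer and $Z_Q$ is a prime divisor on some model of $\bC(X)^B$. We call $Q$ \emph{horizontal} in the first case and \emph{vertical} in the second. A vertical prime divisor on $X$ is a component of the divisor of a $B$-invariant function, so it is $B$-stable.

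Fix a smooth projective model $S$ of $\bC(X)^B$, with its rational map
\[
\pi:X\dashrightarrow S ,
\]
such that $Z_D$ is a divisor on $S$ for every vertical prime divisor $D\subset X$. Such a model exists: on any given model only finitely many $Z_D$ are exceptional, by generic flatness, and we can extract them.

Let $E$ be the sum of the prime divisors on $S$ that are not of the form $Z_D$. For every other prime divisor $Z\subset S$, put $\mu_Z:=\max\{\mu_D: Z_D=Z\}$, and set
\begin{equation}\label{delta}
\Delta:=\sum_{Z\not\subset E}\Big(1-\frac1{\mu_Z}\Big)Z .
\end{equation}
Both sums are finite by generic smoothness. If $c=2$, we successively contract the $(-1)$-curves in $E$. This preserves the defining property of $S$, so we may assume that $E$ contains no $(-1)$-curve.

Our main result is the following.

\begin{theorem}\label{main}
Assume that $c\le2$.
\begin{itemize}
\item[{\rm(a)}] If $X$ is of dense globally $F$-split type, then $X$ is of Calabi--Yau type.
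\item[{\rm(b)}] If $X$ is of dense globally $F$-regular type, then $X$ is of Fano type.
\end{itemize}
\end{theorem}

To state the two halves of the proof, call a $\bQ$-divisor $\Theta$ on $S$ a \emph{complement} if
\[
\Theta\ge\Delta,\qquad K_S+\Theta\sim_{\bQ}0,\qquad (S,\Theta)\text{ is lc}.
\]
We say that there are \emph{enough klt complements} if, for every effective divisor $C_0$ on $S$, there is a complement $\Theta$ such that $(S,\Theta)$ is klt and $\Supp(\Theta-\Delta)\supset\Supp C_0$.

\begin{proposition}\label{down}
Assume that $c\le2$. If $X$ is of dense globally $F$-split type, then there is a complement. If $X$ is of dense globally $F$-regular type, then there are enough klt complements.
\end{proposition}

\begin{proposition}\label{up}
Let $c$ be arbitrary. If there is a complement, then $X$ is of Calabi--Yau type. If there are enough klt complements, then $X$ is of Fano type.
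\end{proposition}

Together, these propositions give Theorem \ref{main}. They are proved in Sections \ref{sec:surface} and \ref{sec:ascent}. We first note two consequences.

\begin{corollary}
If $c\le2$, then the following are equivalent: $X$ is of Fano type; $X$ is of globally $F$-regular type; $X$ is of dense globally $F$-regular type. If they hold, then the Cox ring of $X$ is finitely generated.
\end{corollary}

\begin{proof}
Fano type implies globally $F$-regular type by \cite[Theorem 1.2]{SS}, so the equivalence follows from Theorem \ref{main}. For the last assertion, apply \cite[Corollary 1.3.2]{BCHM} to a small $\bQ$-factorialization.
\end{proof}

\begin{corollary}
Both conclusions of Theorem \ref{main} hold for
\begin{itemize}
\item[{\rm(i)}] every normal projective threefold with a nontrivial action of $\mathbb G_m$;
\item[{\rm(ii)}] every normal projective $G$-variety that is equivariantly birational to the projectivization of an equivariant vector bundle of rank at most three on a spherical $G$-variety.
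\end{itemize}
\end{corollary}

\begin{proof}
In (i), a general orbit is a curve. In (ii), a general $B$-orbit dominates the base. So $c\le2$ in both cases.
\end{proof}

\section{Descent of Frobenius splittings}\label{sec:descent}

We begin with a statement that involves no group. Fix the following data over $\bC$:
\begin{itemize}
\item a dominant rational map $\pi:X\dashrightarrow Y$ of normal projective varieties, with $n=\dim Y\ge1$;
\item an effective $\bQ$-divisor $\Delta$ on $Y$, all of whose components are Cartier;
\item a very ample divisor $H$ on $Y$ such that $H+\Delta$ is ample;
\item effective Cartier divisors $C$ and $E'$ on $Y$.
\end{itemize}
Put $r:=n+1$ and $L_m:=m\pi^*H+\lceil\pi^*\Delta\rceil$.

\begin{theorem}\label{descent}
Suppose that there are $\bC$-linear maps
\[
\rho_m:H^0(X,L_m)\to H^0(Y,mH+E'),\qquad m=r,\ r+1,
\]
such that
\begin{align}
\rho_{r+1}(wf)&=w\,\rho_r(f)&&\text{for }w\in H^0(Y,H),\ f\in H^0(X,L_r),\label{lin}\\
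\rho_r(f)&=f&&\text{for }f\in H^0(Y,rH).\label{unit}
\end{align}
Then the following holds for almost all $s$ and for all $e\ge1$. If $X_s$ is $e$-split along $(\pi^*C)_s$, and $q=p^e$, then there is an $\cO_{Y_s}$-linear map
\[
\psi:F^e_*\cO_{Y_s}\big(\lfloor q\Delta_s\rfloor+C_s\big)\longrightarrow\cO_{Y_s}(E'_s)
\quad\text{with}\quad\psi(1)=1 .
\]
\end{theorem}

\begin{proof}
We first choose the open set of points $s$. The two maps $\rho_m$ and the identities \eqref{lin} and \eqref{unit} involve only finitely many finite dimensional spaces. So, for almost all $s$, they give linear maps with the same properties between the corresponding spaces of sections on $X_s$ and $Y_s$.

We also spread out a smooth open subset of $X$, with complement of codimension at least two, on which $\pi$ is a morphism. Then, for almost all $s$, the map $\pi_s$ is dominant, and pulling back $H$, $C$ and the components of $\Delta$ commutes with reduction. We may assume that the model of $Y$ is flat, that $H$ is relatively very ample, and that $H+\Delta$ is relatively ample. None of these choices depends on $e$.

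From now on we omit the subscript $s$, and we write $\cF:=F^e_*\cO_Y(\lfloor q\Delta\rfloor+C)$. By the projection formula,
\[
H^i\big(Y,\cF(mH)\big)=H^i\big(Y,\lfloor q\Delta\rfloor+C+qmH\big).
\]
Under this identification, multiplication by $w\in H^0(Y,H)$ becomes multiplication by $w^q$.

\medskip\noindent
{\bf Step I: For almost all $s$ and all $e$, the sheaf $\cF$ is $r$-regular with respect to $H$.}
\smallskip

We must show that $H^i(Y,\cF(mH))=0$ for $1\le i\le n$ and $m=r-i$. Choose $\nu\ge1$ such that $\nu\Delta$ is integral, and write $q=t\nu+b$ with $0\le b<\nu$. Then
\[
\lfloor q\Delta\rfloor+C+qmH=\big(\lfloor b\Delta\rfloor+C+bmH\big)+t\,\nu(\Delta+mH).
\]
There are finitely many pairs $(b,m)$ with $1\le m\le n$, and each $\nu(\Delta+mH)$ is relatively ample. By Serre vanishing on the model over $\Lambda$, there is a $t_0$ such that all higher cohomology of these line bundles vanishes for $t\ge t_0$. By cohomology and base change, the same holds on every fibre. It remains to discard the points $s$ of residue characteristic less than $\nu t_0$.

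\medskip\noindent
{\bf Step II: A presentation of $\cF$.}
\smallskip

Put $W=H^0(Y,H)$ and
\[
V_0:=H^0\big(Y,\cF(rH)\big),\qquad
V_1:=\ker\Big(V_0\otimes W\to H^0\big(Y,\cF((r+1)H)\big)\Big).
\]
View $\cF$ as a sheaf on the projective space $\bP$ in which $W$ embeds $Y$. By Step I, there is an exact sequence
\[
0\to\cK\to V_0\otimes\cO_{\bP}(-r)\to\cF\to0 .
\]
Its long exact sequences show that $\cK$ is $(r+1)$-regular. Hence $\cK(r+1)$ is generated by its global sections, which form the space $V_1$ (cf.\ \cite[\S1.8]{Laz}). Restricting to $Y$, we get an exact sequence
\begin{equation}\label{presentation}
V_1\otimes\cO_Y(-(r+1)H)\to V_0\otimes\cO_Y(-rH)\to\cF\to0 .
\end{equation}

\medskip\noindent
{\bf Step III: Construction of $\psi$.}
\smallskip

Let $\phi$ be an $e$-splitting of $X$ along $\pi^*C$. Since $\pi^*\lfloor q\Delta\rfloor\le q\lceil\pi^*\Delta\rceil$, we can use \eqref{twist} to define, for $m=r$ and $m=r+1$, the composite
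\[
\alpha_m:H^0\big(Y,\cF(mH)\big)\xrightarrow{\ \pi^*\ }H^0(X,qL_m+\pi^*C)
\xrightarrow{\ \phi\ }H^0(X,L_m)\xrightarrow{\ \rho_m\ }H^0(Y,mH+E').
\]
These maps are linear for the vector space structure given by $\cF$. For $w\in W$ and $f\in V_0$, identity \eqref{lin} gives
\begin{equation}\label{alpha}
\alpha_{r+1}(w^qf)=\rho_{r+1}\big(w\,\phi(f)\big)=w\,\alpha_r(f).
\end{equation}

The map $\alpha_r$ defines a morphism $V_0\otimes\cO_Y(-rH)\to\cO_Y(E')$. If $\sum f_j\otimes w_j\in V_1$, then \eqref{alpha} gives
\[
\sum w_j\,\alpha_r(f_j)=\alpha_{r+1}\Big(\sum w_j^qf_j\Big)=0 .
\]
By \eqref{presentation}, the morphism therefore factors through a map $\psi:\cF\to\cO_Y(E')$, which induces $\alpha_r$ on $V_0$. Finally, take $0\ne f\in H^0(Y,rH)$. Then $f^q\in V_0$, and \eqref{unit} gives $f\psi(1)=\alpha_r(f^q)=\rho_r(f)=f$. Hence $\psi(1)=1$.
\end{proof}

The maps $\rho_m$ will be Reynolds operators, that is, the equivariant projections of finite dimensional $G$-modules onto their invariants. They commute with every $G$-linear map. In particular, they commute with multiplication by an invariant rational function.

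\begin{corollary}\label{git}
Let $X$ be a normal projective $G$-variety with an ample $G$-linearized line bundle $\cL$, and assume that $Y=\Proj\bigoplus_{m\ge0}H^0(X,\cL^m)^G$ is nonempty. For almost all $s$, if $X_s$ is globally $F$-regular (resp.\ globally $F$-split), then so is $Y_s$.
\end{corollary}

\begin{proof}
We may assume that $\dim Y\ge1$. After replacing $\cL$ by a power, the ring of invariants is the section ring of a very ample line bundle on the normal variety $Y$. Let $x\ne0$ be an invariant section of $\cL$, let $H$ be its divisor on $Y$, and let $\pi:X\dashrightarrow Y$ be the quotient map. The divisor $\pi^*H$ is $G$-stable and is at most the divisor of $x$ on $X$. Hence
\[
H^0(X,m\pi^*H)^G=H^0(Y,mH).
\]
So the Reynolds operators satisfy the hypotheses of Theorem \ref{descent} with $\Delta=E'=0$. In the $F$-split case, take $C=0$. In the $F$-regular case, take for $C$ an ample Cartier divisor containing the singular locus of $Y$, and use Lemma \ref{criterion}(a).
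\end{proof}

We return to the notation of Section \ref{sec:statement}. The group $B$ has no Reynolds operator, so we pass to $X\times G/B$.

\begin{corollary}\label{pair}
Let $c\ge1$, and let $C$ be an effective divisor on $S$. The following holds for almost all $s$. Suppose that $X_s$ is globally $F$-regular, or that $X_s$ is globally $F$-split and $C=0$. Then, for some $q=p^e$, there is a $q^{-1}$-linear map $\psi$ on the function field of $S_s$ with $\psi(1)=1$ and
\begin{equation}\label{bound}
\Theta_\psi\ge\Delta_s+\frac1{q-1}C_s\quad\text{outside }E_s .
\end{equation}
\end{corollary}

\begin{proof}
Let $\tilde X=X\times G/B\cong G\times^BX$. Then $\bC(\tilde X)^G=\bC(X)^B$, which gives a rational map $\tilde\pi:\tilde X\dashrightarrow S$. A prime divisor on $\tilde X$ whose valuation is nontrivial on $\bC(S)$ is $G$-stable. Hence it is $G\times^BD$ for a vertical prime divisor $D\subset X$. The two divisors induce the same valuation on $\bC(S)$, as one sees over the big cell of $G/B$.

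Choose a very ample $H$ on $S$ with $H+\Delta$ ample. The divisor $L_m=m\tilde\pi^*H+\lceil\tilde\pi^*\Delta\rceil$ is $G$-stable, so $H^0(\tilde X,L_m)$ is a finite dimensional $G$-module. Let $f\neq0$ be an invariant element, so that $f\in\bC(S)$. Let $Z\not\subset E$ be a prime divisor on $S$, and let $j$ be its coefficient in $\dv(f)+mH$. Choose $D$ with $Z_D=Z$ and $\mu_D=\mu_Z$. By \eqref{delta}, the coefficient of $G\times^BD$ in the effective divisor $\dv(f)+L_m$ is
\[
\mu_Z\,j+\mu_Z-1 .
\]
This forces $j\ge0$. Therefore
\[
H^0(\tilde X,L_m)^G\subset H^0(S\setminus E,mH).
\]
By finite dimensionality, there is an $a\ge0$ such that the left side lies in $H^0(S,mH+aE)$ for $m=c+1$ and $m=c+2$. So the Reynolds operators satisfy the hypotheses of Theorem \ref{descent} for $\tilde\pi$, with $E'=aE$.

The Fano manifold $G/B$ is of globally $F$-regular type \cite[Theorem 1.2]{SS}. By Lemma \ref{criterion}(b), for almost all $s$ our assumption implies that $\tilde X_s$ is $e$-split along $(\tilde\pi^*C)_s$ for some $e$. Let $\psi$ be the map given by Theorem \ref{descent}. By \eqref{order}, we have $\dv(\psi)\ge\lfloor q\Delta_s\rfloor+C_s$ outside $E_s$. Since
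\[
\lfloor q(1-1/\mu)\rfloor\ge(q-1)(1-1/\mu)
\]
for every positive integer $\mu$, this proves \eqref{bound}.
\end{proof}

\section{Proof of Proposition \ref{down}: The quotient pair}\label{sec:surface}

There is nothing to prove if $c=0$. For $c\ge1$, no vertical prime divisor of $X$ lies over a component of $E$. Thus, for every divisor $H$ on $S$,
\begin{equation}\label{finite}
H^0(S\setminus E,H)\subset H^0(X,\pi^*H)\quad\text{is finite dimensional.}
\end{equation}

Suppose that $c=1$. Then \eqref{finite} gives $E=0$. Apply Corollary \ref{pair}, with $C=0$ in the $F$-split case and with $C$ a point in the $F$-regular case. It gives $\deg(K_S+\Delta)\le0$, with strict inequality in the second case. If the degree is negative, then $(S,\Delta)$ is klt and $-(K_S+\Delta)$ is ample, so there are enough klt complements. If the degree is zero, then either $S=\bP^1$, or $S$ is elliptic and $\Delta=0$. In both cases $\Delta$ is a complement.

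For the rest of this section, let $c=2$. We first remove the exception in \eqref{bound}.

\begin{lemma}\label{across}
Let $C$ have no component in $E$. For almost all $s$, the inequality \eqref{bound} holds on all of $S_s$.
\end{lemma}

\begin{proof}
We claim that the components $E_i$ of $E$ have negative definite intersection matrix. If not, some nonzero divisor supported on $E$ has nonnegative square. Replacing its coefficients by their absolute values, we get an effective $D\neq0$ supported on $E$ with $D^2\ge0$. For $H$ sufficiently ample, Riemann--Roch shows that $h^0(S,H+jD)$ is unbounded as $j\to\infty$. This contradicts \eqref{finite}, and the claim follows.

Since no $E_i$ is a $(-1)$-curve, adjunction gives $K_S\cdot E_i\ge0$. Hence $\Theta_\psi\cdot E_{i,s}\le0$ for all $i$, and $\Theta_\psi$ is effective by Lemma \ref{neg}. The right side of \eqref{bound} has no component in $E_s$, so the lemma follows.
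\end{proof}

As in \cite{Oka,GT}, we now compare $\Theta_\psi$ with a Zariski decomposition.

\subsection*{The $F$-split case}
By Corollary \ref{pair} and Lemma \ref{across}, for a dense set of $s$ there is a map $\psi$ with $\psi(1)=1$ and $\Theta_\psi\ge\Delta_s$. In particular, $S$ is of dense globally $F$-split type. By Theorem \ref{known}(a), there is an lc pair $(S,\Theta_0)$ with $K_S+\Theta_0\sim_{\bQ}0$. We need such a pair whose boundary also contains $\Delta$.

Intersection numbers can be computed modulo $s$. So $-(K_S+\Delta)$ has nonnegative degree on every ample divisor, and is therefore pseudo-effective. Write its Zariski decomposition as
\[
-(K_S+\Delta)=P+N,\qquad\text{and put}\quad\Gamma:=\Delta+N .
\]
The divisor $\Theta_\psi-\Gamma_s\sim_{\bQ}P_s$ is effective outside $\Supp N_s$, and it has degree zero on each component of $N_s$. By Lemma \ref{neg},
\begin{equation}\label{gamma}
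\Theta_\psi\ge\Gamma_s .
\end{equation}
A log resolution of $(S,\Gamma)$ has the same discrepancies modulo almost all $s$. Hence Lemma \ref{hw} shows that $(S,\Gamma)$ is lc.

If $P$ is semiample, we obtain a complement by adding a general member of $|P|_{\bQ}$ to $\Gamma$. By Theorem \ref{known}(b) and (c), this settles the cases $P^2>0$ and $P\equiv0$. Assume now that $P^2=0$ and $P\not\equiv0$. Then $K_S\cdot P=-\Gamma\cdot P\le0$.

If $K_S\cdot P<0$, then a multiple of $P$ moves, by Riemann--Roch. Its moving part $M$ and its fixed part $M'$ satisfy $M^2=M\cdot M'=M'^2=0$. So $M$ defines a fibration over a curve, and $M'$ is a rational combination of fibres by Zariski's lemma. Thus $P$ is again semiample.

Finally, suppose that $K_S\cdot P=0$. Then $P$ has degree zero on every component of $\Gamma$ and of $\Theta_0$. Write
\[
\Theta_0-\Gamma=M_+-M_-\equiv P,
\]
with $M_\pm$ effective and without common components. We have
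\[
0=P\cdot M_-=M_+\cdot M_--M_-^2 ,
\]
and $M_-^2\le0$ by the Hodge index theorem. So $M_+\cdot M_-=M_-^2=0$. It follows that $M_+$ and $M_-$ have disjoint supports, and that $M_-\equiv\lambda P$ for some rational $\lambda\ge0$. Set
\[
\Theta:=\Gamma+\frac1{1+\lambda}M_+ .
\]
Outside $\Supp M_+$ we have $\Theta=\Gamma$, and outside $\Supp M_-$ we have $\Theta\le\Theta_0$. Hence $(S,\Theta)$ is lc. Moreover $K_S+\Theta\equiv0$, so $\Theta$ is a complement by Theorem \ref{known}(c).

In all cases, we have found a complement $\Theta\ge\Gamma$.

\subsection*{The $F$-regular case}
Keep the notation above. Choose an irreducible ample curve $C$, not contained in $E\cup\Supp\Gamma$, that passes through the finitely many zero-dimensional lc centres of $(S,\Gamma)$. By Corollary \ref{pair}, Lemma \ref{across} and \eqref{gamma}, for a dense set of $s$ there is a map $\psi$ with $\psi(1)=1$ and
\begin{equation}\label{room}
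P_s\sim_{\bQ}\Theta_\psi-\Gamma_s\ge\frac1{q-1}C_s .
\end{equation}

We show that $(S,\Gamma)$ is klt. A divisor of log discrepancy zero centred at a point would, by \eqref{room}, reduce to a divisor of negative log discrepancy for $(S_s,\Theta_\psi)$. This contradicts Lemma \ref{hw}. Suppose next that a curve $Z$ has coefficient one in $\Gamma$. Then $Z$ is a component of $N$, so $P\cdot Z=0$. By Lemma \ref{hw}, the curve $Z_s$ is not a component of $\Theta_\psi-\Gamma_s$. Hence \eqref{room} gives $P\cdot Z\ge C\cdot Z/(q-1)>0$, a contradiction.

We next show that $P$ is big. It is $\bQ$-linearly equivalent to the effective divisor $\Theta-\Gamma$, and it has nonnegative degree on each component of this divisor. So $P_s$ is nef for almost all $s$. By \eqref{room}, $P_s$ is also big for some such $s$. Therefore $P^2=P_s^2>0$.

Now let $C_0\ge0$ be given. By Kodaira's lemma, $P\sim_{\bQ}H'+D'$, where $H'$ is ample, $D'\ge0$, and $\Supp D'\supset\Supp C_0$. For small rational $t>0$, the pair $(S,\Gamma+tD')$ is klt, and
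\[
-(K_S+\Gamma+tD')\sim_{\bQ}(1-t)P+tH'
\]
is ample. Adding a general member of this $\bQ$-linear system to $\Gamma+tD'$ gives the required klt complement. This proves Proposition \ref{down}. \qed

\section{Proof of Proposition \ref{up}: Lifting the boundary}\label{sec:ascent}

In this section we work over $\bC$, and $c$ is arbitrary. Put $d:=\dim X-c$. By Rosenlicht's theorem, $d$ is the dimension of a general $B$-orbit. An \emph{invariant divisor over $X$} will mean a smooth $G$-stable prime divisor $Q$ on a smooth projective $G$-variety $X'$ with an equivariant birational morphism $X'\to X$.

The first lemma belongs to Knop's theory of invariant valuations \cite{Kn1}. We prove the form that we need.

\begin{lemma}\label{knop}
Let $Q\subset X'$ be an invariant divisor over $X$.
\begin{itemize}
\item[{\rm(a)}] There is a $B$-eigenfunction $g\in\bC(X)$ with $\ord_Qg=1$.
\item[{\rm(b)}] At a general point $x\in Q$, the map from $\Lie B$ to the fibre of $T_{X'}(-\log Q)$ has rank at least $d$.
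\end{itemize}
\end{lemma}

\begin{proof}
Let $\cL'$ be an ample $G$-linearized line bundle on $X'$. For fixed $j\in\bZ$ and $l\gg0$, the restriction map
\[
H^0\big(X',\cL'^{\,l}(-jQ)\big)\to H^0\big(Q,\cL'^{\,l}(-jQ)|_Q\big)
\]
is a surjection of nonzero $G$-modules. It splits, so every $B$-eigenvector of the target lifts to a $B$-eigenvector of the same weight. The ratio of two such lifts, for $j=1$ and $j=0$, proves (a).

For (b), let $N_Q$ be the total space of the normal bundle of $Q$. Its homogeneous rational functions of degree $j$ are the rational sections of $\cO_Q(-jQ)$. Let $\bar f\ne0$ be such a function, and assume that it is $B$-invariant. For $l\gg0$, the sections $\bar u$ of $\cL'^{\,l}|_Q$ for which $\bar f\bar u$ is regular form a nonzero $B$-module. Choose an eigenvector $\bar u$ in this module. Lift $\bar u$ and $\bar f\bar u$ to eigenvectors, as above. Their ratio is an element of $\bC(X)^B$ whose leading term along $Q$ is $\bar f$.

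The field $\bC(N_Q)^B$ is generated by homogeneous elements. To see this, write an invariant function as a ratio of coprime Laurent polynomials in a fibre coordinate, normalized so that the lowest term of the denominator is $1$. This expression is unique, so all of its homogeneous components are invariant.

Functions with algebraically independent leading terms are algebraically independent. Hence $\bC(N_Q)^B$ has transcendence degree at most $c$, and a general $B$-orbit in $N_Q$ has dimension at least $d$. This proves (b), because the fibre of $T_{X'}(-\log Q)$ at $x$ is canonically the tangent space of $N_Q$ at any nonzero point over $x$.
\end{proof}

Let $\Theta$ be a complement. For a prime divisor $Q$ over $X$, put
\[
a(Q):=\begin{cases}\mu_Q\,A(Z_Q;S,\Theta)&\text{if $Q$ is vertical,}\\ 0&\text{if $Q$ is horizontal.}\end{cases}
\]
Then $a(Q)\ge0$. For a prime divisor $D\subset X$, it follows from \eqref{delta} that
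\begin{equation}\label{aD}
a(D)\le1,\quad\text{and}\quad a(D)<1\ \text{ if $D$ is horizontal or }Z_D\subset\Supp(\Theta-\Delta).
\end{equation}
Fix an integer $m\ge2$ with $m(K_S+\Theta)\sim0$. The next lemma extends the usual construction of an anticanonical divisor on a spherical variety.

\begin{lemma}\label{lift}
For every invariant divisor $Q$ over $X$, there is a $\bQ$-divisor $\Xi_Q$ on $X$ such that $m\Xi_Q\in|-mK_X|$ and
\begin{itemize}
\item[{\rm(a)}] every prime divisor $D\subset X$ has coefficient at least $1-a(D)$ in $\Xi_Q$;
\item[{\rm(b)}] $A(Q;X,\Xi_Q)=a(Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\eta$ be a rational $m$-canonical form on $S$ with divisor $-m\Theta$. By Lemma \ref{knop}(b), there are $\xi_1,\dots,\xi_d\in\Lie B$ such that $\xi:=\xi_1\wedge\dots\wedge\xi_d$ does not vanish along $Q$, as a section of $\bigwedge^dT_{X'}(-\log Q)$. At a general point of $X$, the $\xi_i$ form a basis of $\ker d\pi$. Hence there is a unique rational $m$-canonical form $\Omega$ on $X$ with $\iota_\xi^{\otimes m}\Omega=\pi^*\eta$. Set $\Xi_Q:=-\frac1m\dv(\Omega)$.

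Let $D$ be any prime divisor on a normal model of $X$, and work at its generic point. If $D$ is vertical, choose local coordinates $y_1,\dots,y_c$ at a general point of $Z_D=\{y_1=0\}$, and put
\[
\eta_0:=\frac{dy_1}{y_1}\wedge dy_2\wedge\dots\wedge dy_c .
\]
The functions $y_2,\dots,y_c$ are algebraically independent on $D$. So $\pi^*\eta_0$ is a logarithmic form with nonzero residue along $D$. If $D$ is horizontal, put $\eta_0:=dy_1\wedge\dots\wedge dy_c$ for any transcendence basis of $\bC(S)$. Then $\pi^*\eta_0$ is regular, and its restriction to $D$ is nonzero.

In both cases $\pi^*\eta_0$ is a nonvanishing section of $\Omega^c(\log D)$, and $\eta=h\,\eta_0^{\otimes m}$ with $\ord_Dh=m\,a(D)$.

Suppose that $D$ is $B$-stable. Then $\xi$ is a regular section of $\bigwedge^dT(-\log D)$. Let $b(D)\ge0$ be its order of vanishing. Contraction with a generating logarithmic volume form identifies $\bigwedge^dT(-\log D)$ with $\Omega^c(\log D)$. Comparing orders, we get
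\[
A(D;X,\Xi_Q)=1+\frac1m\ord_D\Omega=a(D)-b(D).
\]
Since $b(Q)=0$, this proves (b). It also proves (a) when $D$ is $B$-stable.

If $D\subset X$ is not $B$-stable, then it is horizontal. Here $\xi$ is regular and $\pi^*\eta_0$ is a nonvanishing regular form along $D$, so $\ord_D\Omega\le0$. For such $D$ the only assertion is that the coefficient is nonnegative; accordingly, in (a) we read $a(D)$ as $1$ when $D$ is not $B$-stable. Together with \eqref{aD}, this shows that $\Xi_Q$ is effective.
\end{proof}

The pair $(X,\Xi_Q)$ may be far from lc. We have only controlled it along the single divisor $Q$. As in the spherical case \cite{AB}, this suffices once we pass to a general member of a $G$-stable linear system. To reach a klt pair, we subtract a small ample divisor supported on the anticanonical divisor, as in \cite{AS,KS}.

\begin{proof}[Proof of Proposition \ref{up}]
Let $\cL$ be an ample $G$-linearized line bundle on $X$ with a nonzero section, and let $R$ be the divisor of a $B$-eigensection of $\cL$.

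Assume first that there are enough klt complements. Choose $B$-eigenfunctions $g_1,\dots,g_l\in\bC(X)$ whose weights form a basis of the group of weights of all $B$-eigenfunctions. Every $B$-eigenfunction is then an element of $\bC(S)$ times a Laurent monomial in the $g_i$. Put
\[
\mathcal G:=\{1,g_1^{\pm1},\dots,g_l^{\pm1}\}.
\]
By Lemma \ref{knop}(a), for each horizontal invariant divisor $Q$ over $X$ there is a $g\in\mathcal G$ with $\ord_Qg>0$.

Let $\mathcal D$ be the finite set of components of $R$ and of the divisors $\dv(g_i)$. They are all $B$-stable. Choose a klt complement $\Theta$ such that $\Supp(\Theta-\Delta)$ contains $Z_D$ for every vertical $D\in\mathcal D$. By \eqref{aD}, we have $a(D)<1$ for all $D\in\mathcal D$. So there is a rational $\varepsilon>0$ such that
\[
\sum_{D\in\mathcal D}\big(1-a(D)\big)D\ \ge\ \varepsilon\big(R+\dv(g)\big)\qquad\text{for all }g\in\mathcal G .
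\]
Take $m$ as in Lemma \ref{lift}, with $m\varepsilon\in\bZ$. Consider the linear system
\[
\mathcal V:=|-mK_X-m\varepsilon R| .
\]
It is $G$-stable, since $\cL$ and the canonical sheaf are linearized.

For an invariant divisor $Q$ over $X$ and $g\in\mathcal G$, put $\Xi':=\Xi_Q-\varepsilon(R+\dv(g))$. By Lemma \ref{lift}, we have $m\Xi'\in\mathcal V$ and
\begin{equation}\label{gain}
A(Q;X,\Xi')\ge a(Q)+\varepsilon\ord_Qg .
\end{equation}
If $Q$ is vertical, the right side is positive for $g=1$, because $(S,\Theta)$ is klt. If $Q$ is horizontal, it is positive for a suitable $g$. The system $\mathcal V$ is nonempty even if there is no invariant divisor, since the construction in Lemma \ref{lift} gives an effective divisor satisfying (a) for any $\xi\ne0$.

By equivariant resolution of singularities, there is a smooth projective $G$-variety $X'$ and an equivariant birational morphism $f:X'\to X$ with the following property. For every $\Xi$ with $m\Xi\in\mathcal V$,
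\[
f^*(K_X+\Xi)=K_{X'}+\Phi+\frac1mM_\Xi ,
\]
where $M_\Xi$ runs through a base point free linear system, and $\Phi$ is a fixed $G$-stable $\bQ$-divisor with simple normal crossing support. Each component $Q$ of $\Phi$ is an invariant divisor over $X$. Applying \eqref{gain} to $Q$, and using $M_{\Xi'}\ge0$, we see that the coefficient of $Q$ in $\Phi$ is less than one.

Since $m\ge2$, Bertini's theorem shows that $(X,\Xi)$ is klt for general $m\Xi\in\mathcal V$. Moreover, $-(K_X+\Xi)\sim_{\bQ}\varepsilon R$ is ample. So $X$ is of Fano type.

Now assume only that there is a complement $\Theta$. Repeat the argument with $\varepsilon=0$ and $\Xi'=\Xi_Q$. Since $a(Q)\ge0$, all coefficients of $\Phi$ are at most one. Hence $(X,\Xi)$ is lc for general $m\Xi\in|-mK_X|$, and $X$ is of Calabi--Yau type. This proves Proposition \ref{up}, and with it Theorem \ref{main}.
\end{proof}

\begin{remark}
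Corollary \ref{pair} holds in any complexity. The proof of Proposition \ref{up} does not use that $\Theta$ is effective along $E$. So the two conjectures for $G$-varieties of complexity $c$ reduce to finding boundaries on the $c$-dimensional pair $(S,\Delta)$, with negative coefficients allowed along $E$. We do not know how to find them when $c\ge3$.
\end{remark}

\end{document}
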